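\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\noindent
{\LARGE\textbf{Powers of a Laurent polynomial and a $p$-adic
Duistermaat--van der Kallen theorem}\par}

\medskip
\noindent\hrulefill

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\textbf{Abstract.}
We bound from above the $p$-adic valuations of the coefficients of
$f^h$, where $f$ is a Laurent polynomial in $d$ variables.  Suppose
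that $f$ is $p$-integral and that its Newton polytope contains the
origin and does not change modulo $p$.  We show that, within a bounded
distance of any $h$, there is a power of $f$ whose constant term has
valuation at most $d\log_p h+O(1)$.  The factor $d$ is optimal, and
neither smoothness nor ordinarity is assumed.  In particular the period
of $f$ has $p$-adic radius of convergence exactly $1$.  For arbitrary
$f$ we show that the valuations of the coefficients of $f^h$ attain the
convexity bound, up to the same error, near every point of the Newton
polytope.  The proof expresses a fixed cohomology class of weight zero
in terms of these coefficients, and uses Frobenius to limit how
divisible that class can be.

\noindent\hrulefill

\subsubsection*{1. Introduction}

Let $f=\sum_u f_ux^u$ be a non-zero Laurent polynomial in
$x_1,\dots,x_d$, with Newton polytope $\Delta=\Delta(f)$ and constant
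term $\CT(f)=f_0$.  The \emph{period} of $f$ is the series
\[
  \pi_f(t)=\sum_{h\ge0}\CT(f^h)\,t^h .
\]
If $0\notin\Delta$ then $\pi_f=1$.  Duistermaat and van der Kallen
\cite{DK} proved the converse over $\C$: if $0\in\Delta$, then $\pi_f$
has a finite radius of convergence.  In characteristic $p$ the converse
is false \cite{ZW}.  For example, the positive powers of
$x^{-1}+x^{p-1}$ all have constant term divisible by $p$.  This raises
the question of how much $p$-adic cancellation can occur in the powers
of a Laurent polynomial, and in particular whether it can make the
period converge $p$-adically beyond the unit disc.  We show here that
the cancellation is at most logarithmic, and we find the best constant.

For multinomial coefficients such a bound follows from Kummer's rule on
carries.  Earlier $p$-adic results for general $f$ include the
congruences of Samol and van Straten \cite{SS}, Mellit and Vlasenko
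\cite{MV}, and Beukers and Vlasenko \cite{BV}.  They show, for instance,
that infinitely many $\CT(f^h)$ are units if $f$ has coefficients in
$\Z_p$, the origin is the only interior lattice point of $\Delta$, and
one of $\CT(f),\dots,\CT(f^{p-1})$ is a unit.  We know of no earlier
upper bound for the valuations, even of the form $o(h)$, which holds for
all polytopes and at primes of bad or non-ordinary reduction.

We fix some notation before giving the statement.  Let $K$ be a finite
extension of $\Q_p$, with ring of integers $\fo$, uniformizer $\varpi$,
residue field $\F_q$, and valuation $v$ normalized by $v(p)=1$.  The
prime $p=2$ is allowed.  We say that $f$ has \emph{unit vertices} if its
coefficients lie in $\fo$ and those at the vertices of $\Delta$ are
units.  The main result is the following.

\begin{theorem}\label{thm:main}
Let $f\in\fo[x_1^{\pm1},\dots,x_d^{\pm1}]$ have unit vertices.  There is
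a constant $C$ such that the following hold for every $h\ge1$.
\begin{enumerate}
\item[\textup{(i)}] If $0\in\Delta$, there is an integer $h'$ with
$h\le h'\le h+C$ and
\[
  v\bigl(\CT(f^{h'})\bigr)\le d\log_p h+C .
\]
In particular, the $p$-adic radius of convergence of $\pi_f$ is
exactly $1$.
\item[\textup{(ii)}] For every lattice point $n\in h\Delta$ there is a
lattice point $u$ with $|u-n|\le C$ and
\[
  v\bigl((f^h)_u\bigr)\le d\log_p h+C .
\]
\end{enumerate}
\end{theorem}

The hypersurface $f=0$ may have arbitrary singularities, in
characteristic zero as well as modulo $p$.  If $f$ has integer
coefficients and vertex coefficients $\pm1$, the theorem applies at
every prime.  Theorem~\ref{thm:general} below extends (ii) to arbitrary
coefficients in $K$.

The factor $d$ cannot be lowered in either part.  Take
$f=\prod_i(x_i+2+x_i^{-1})$, so that
$(f^h)_u=\prod_i\binom{2h}{h+u_i}$.  If all the numbers $h\pm u_i$ lie
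below $p^s$ and at a bounded distance from it, Kummer's rule gives
$v((f^h)_u)=ds+O(1)$.

After multiplying $f$ by a monomial and changing coordinates, we may
assume in (ii) that $\dim\Delta=d\ge1$, the case of a point being
trivial.  In (i) the constant terms depend only on the smallest face of
$\Delta$ containing the origin, so we may assume moreover that the
origin is an interior point.  We may also assume $d\ge2$ in (i), since
the statement for $f(x_1)f(x_2)$ implies the statement for a polynomial
$f$ in one variable.  These assumptions are in force throughout the next
section.

\subsubsection*{2. Proof of Theorem \ref{thm:main}}

The proof has two ingredients.  One is a $p$-adic estimate for a certain
de Rham class $c$ on an open subset of a toric variety.  The other is a
formula for $c$ in which the coefficients of $f^h$ appear.

Let $X$ be a smooth projective toric scheme over $\fo$ whose fan refines
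the normal fan of $\Delta$.  Write $T$ for its torus and $\partial$ for
its reduced boundary.  Put $\theta_i=x_i\,\partial/\partial x_i$ and
$\omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}$.  The sheaves
$\Omega^i(\log\partial)$ are free.  We shall use the toric vanishing
theorem \cite{Da}, which holds in every characteristic and hence over
$\fo$: if $L$ is ample, then $H^j(X,L(-\partial))=0$ for $j>0$, while
$H^j(X,L^{-1})$ is zero for $j\ne d$ and free for $j=d$.

Let $f'$ be the sum of the monomials in the polytope of an ample
invariant divisor on $X$, and put $F=ff'$ and $P=\Delta(F)$.  Let
$Z\le Z_F$ be the closures in $X$ of the divisors of $f$ and $F$ on $T$.
Then $Z_F$ is ample, so $U=X\setminus Z_F$ is affine.  Since $F$ has unit
vertices, $U$ contains all the torus fixed points, including those of
the special fibre.  The coordinate ring of $U$ and the ideal of
$\partial\cap U$ are $R=\bigcup R_k$ and $J=\bigcup J_k$, where
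\[
  R_k=F^{-k}\sum_{u\in kP}\fo\,x^u,\qquad
  J_k=F^{-k}\sum_{u\in\operatorname{int}(kP)}\fo\,x^u .
\]

Write $H^d(X_K,\partial)$ and $H^d(U_K,\partial)$ for the
hypercohomology in degree $d$ of $\Omega^\bullet(\log\partial)(-\partial)$.
This is de Rham cohomology relative to the boundary, and
\[
  H^d(U_K,\partial)=J_K\,\omega\Big/\sum_i(\theta_iJ_K)\,\omega .
\]
The only cohomology of the canonical sheaf $\cO_X(-\partial)$ is
$H^d=\fo$, and it has degree $0$ for the natural $\Z^d$-grading.  Use the
cover of $X$ by invariant affine open sets, and represent a generator by
a \v Cech cocycle $e$ of degree $0\in\Z^d$.  The components of $e$ are
constants, and they vanish on every intersection of charts other than
$T$.  Thus $e$ is also a cocycle of the \v Cech--de Rham complex, and its
class $c$ spans the one-dimensional space $H^d(X_K,\partial)$.  We also
write $c$ for its restriction to $U_K$.

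The first step is the $p$-adic estimate.

\begin{lemma}\label{lem:functional}
There are a linear form $\lambda\colon H^d(U_K,\partial)\to K$ and a
constant $C$ such that $\lambda(c)=1$ and
\[
  v\bigl(\lambda(g\omega)\bigr)\ge-d\log_pk-C
  \qquad\text{for all }k\ge1\text{ and }g\in J_k .
\]
\end{lemma}

\begin{proof}
We use Monsky--Washnitzer cohomology \cite{Pu}.  For a smooth affine
variety $S$ over $\F_q$, the spaces $H^j_{\mathrm{MW}}(S/K)$ are
finite-dimensional \cite{Be}, and the eigenvalues of Frobenius on
$H^j_{\mathrm{MW}}(S/K)$ are Weil numbers of weight at least $j$
\cite{Ch}.  In particular $1$ is not an eigenvalue when $j\ge1$.

Let $R^\dagger$ be the weak completion of $R$, which is flat over $R$.
The ideal $J^\dagger=JR^\dagger$ is the union of the modules
\[
  E_m=\Bigl\{\sum_{r\ge0}\varpi^rg_r \;:\; g_r\in J_{m(r+1)}\Bigr\},
  \qquad m\ge1,
\]
each of which is compact in the $\varpi$-adic topology.  Put
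$H^\dagger=J^\dagger_K\omega/\sum_i(\theta_iJ^\dagger_K)\omega$.  Let
$\sigma$ be the $\fo$-linear substitution $x^u\mapsto x^{qu}$.  We have
\begin{equation}\label{eq:frob}
  F^q=\sigma(F)+\varpi G,
\end{equation}
with $G$ integral and supported in $qP$.  Hence $\sigma$ extends to a
lift of Frobenius on $R^\dagger$ which preserves the ideals of all
closures of torus orbits.

Let $U^{(a)}$ be the disjoint union of the intersections of $U$ with the
orbit closures of codimension $a$.  Since $\partial$ has normal
crossings, there is an exact sequence of complexes
\begin{equation}\label{eq:resolution}
  0\to\Omega_U^\bullet(\log\partial)(-\partial)\to\Omega^\bullet_{U^{(0)}}
  \to\Omega^\bullet_{U^{(1)}}\to\dots\to\Omega^\bullet_{U^{(d)}}\to0 .
\end{equation}
It remains exact after weak completion.  We obtain a
$\sigma^*$-equivariant spectral sequence with
$E_1^{a,j}=H^j_{\mathrm{MW}}(U^{(a)}_{\F_q}/K)$, whose abutment in degree
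$d$ is $H^\dagger$.  So $H^\dagger$ is finite-dimensional, and only the
row $j=0$ contributes to the generalized eigenspace of $\sigma^*$ for
the eigenvalue $1$.

Every orbit closure contains a fixed point.  Its intersection with
$U_{\F_q}$ is therefore non-empty and geometrically irreducible.  The row
$j=0$ is thus the cellular chain complex of the polytope $P$, with the
vertices in degree $d$.  It follows that the generalized $1$-eigenspace
of $H^\dagger$ is a line, spanned by the indicator function of any one
fixed point.  By the analogue of \eqref{eq:resolution} on $X$, this class
comes from $H^d(X_K,\partial)=Kc$.  Hence $c$ spans the line, and
projection onto it gives a linear form $\lambda$ on $H^\dagger$ with
\[
  \lambda(c)=1,\qquad \lambda\circ\sigma^*=\lambda .
\]

We next check that $\lambda$ is bounded on $E_1\omega$.  Choose
$g_1,\dots,g_l\in J^\dagger$ such that the $g_j\omega$ span $H^\dagger$,
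and put $L_m=\sum_i\theta_iE_m+\sum_j\fo g_j$.  This module is compact,
and $\lambda$ is bounded on $L_m\omega$.  The compact group $E_1$ is the
increasing union of the closed subgroups $\{g\in E_1:p^mg\in L_m\}$.  By
Baire's theorem one of them has finite index, so a later one is all of
$E_1$.  This gives the boundedness.

Finally we lower the order of poles with Dwork's operator $\psi$, as in
\cite{BV}.  It sends $x^u$ to $x^{u/q}$ if $u\in q\Z^d$ and to $0$
otherwise.  The rule $\psi(g/\sigma(F)^k)=\psi(g)/F^k$ extends it
continuously to the completion of $\fo[x^{\pm1},F^{-1}]$, which contains
$R^\dagger$.  We have $\psi\sigma=1$ and $\psi\theta_i=q\theta_i\psi$.
If $g$ is integral and supported in $\operatorname{int}(qkP)$, then
\eqref{eq:frob} gives
\[
  \psi\Bigl(\frac{g}{F^{qk}}\Bigr)
  =\sum_{r\ge0}\binom{-k}{r}\varpi^r\,\frac{\psi(gG^r)}{F^{k+r}},
  \qquad \frac{\psi(gG^r)}{F^{k+r}}\in J_{k+r} .
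\]
So $\psi$ preserves $J^\dagger$ and acts on $H^\dagger$.  Moreover the
modules $\widetilde J_k=\{\sum_r\varpi^rg_r:g_r\in J_{k+r}\}$ satisfy
$\psi(\widetilde J_{qk})\subset\widetilde J_k$.  In particular
$\psi^s(J_{q^s})\subset\widetilde J_1=E_1$.

Since $\sigma^*(g\omega)=q^d\sigma(g)\omega$, we have $\psi\sigma^*=q^d$
on the finite-dimensional space $H^\dagger$.  Therefore
$\psi=q^d(\sigma^*)^{-1}$ and $\lambda\circ\psi=q^d\lambda$.  For
$g\in J_k$ and $s=\lceil\log_qk\rceil$ we get
\[
  \lambda(g\omega)=q^{-ds}\lambda\bigl(\psi^s(g)\omega\bigr)
  \in q^{-ds}\lambda(E_1\omega).
\]
As $v(q^s)=\log_pq^s\le\log_pk+\log_pq$, the lemma follows.
\end{proof}

\begin{remark}
Logarithmic bounds for the denominators that arise in pole reduction are
familiar from point counting, where the polar divisor is assumed smooth
or of normal crossings \cite{AKR}.  No such assumption is made here.
\end{remark}

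We can already deduce the second part of the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}\,(ii)]
Fix an invariant divisor $H\ge\partial$ such that $H-iZ$ is ample for
$0\le i\le d$.  The $\Z^d$-graded module $H^d(X,\cO(-H))$ is finitely
generated, so its degrees form a finite set $\Xi$.

Let $n\in h\Delta$ and $Q=x^{-n}f^h$.  Then $\operatorname{div}Q=hZ-E$
for a divisor $E$ supported on $\partial$, and $E\ge0$ because
$0\in\Delta(Q)$.  Consider the complex
\[
  \mathcal C^i=\Omega^i(\log\partial)\bigl((h+i)Z-E-H\bigr)
\]
with the exterior derivative.  Multiplication by $Q$ identifies
$\mathcal C^i$ with a sum of copies of $\cO(iZ-H)$.  So $\mathcal C^i$
has cohomology only in degree $d$, where it is free.  Hence
\[
  \HH^d(X,\mathcal C^\bullet)
  =\ker\bigl(H^d(\mathcal C^0)\to H^d(\mathcal C^1)\bigr),
\]
and this is a saturated submodule of $H^d(\mathcal C^0)$.

The non-zero components of $e$ are constants on $T$, so $e$ is a cocycle
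for $\mathcal C^\bullet$.  Under $H^d(\mathcal C^0)\cong H^d(\cO(-H))$
its class becomes $\sum_uQ_u[x^ue]$.  The cocycle $x^ue$ has degree $u$,
so only the terms with $u\in\Xi$ contribute.  Let $a\in\fo$ generate the
ideal spanned by the $Q_u$ with $u\in\Xi$.  By saturation, $[e]=a\eta$
for some $\eta\in\HH^d(X,\mathcal C^\bullet)$.

Now $\mathcal C^\bullet$ is contained in the complex with terms
$\Omega^i(\log\partial)((h+i)Z_F-\partial)$.  These have no higher
cohomology, so the image of $\eta$ is represented by a global form
$g\omega$ with $g\in J_{h+d}$.  Restricting to $U_K$ gives
$c=a\,[g\omega]$.  By Lemma~\ref{lem:functional},
$1=a\,\lambda(g\omega)$ and $v(a)\le d\log_p(h+d)+C$.  Since
$Q_u=(f^h)_{n+u}$ and $\Xi$ does not depend on $h$ or $n$, this proves
(ii).
\end{proof}

For (i) we need a formula for $c$ which involves constant terms only.
This is a question in characteristic zero, so we choose an embedding of
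fields $K\subset\C$.  Recall that now $d\ge2$ and
$0\in\operatorname{int}\Delta$.  Put $a_h=\CT(f^h)$ for $h\ge0$ and
$a_h=0$ for $h<0$.

The function $t=1/f$ is regular on $X_\C\setminus Z$ and vanishes there
exactly along $\partial$.  Choose a smooth projective modification
$Y\to X_\C$, an isomorphism over $X_\C\setminus Z$, such that
$f\colon Y\to\mathbf P^1$ is a morphism and the disjoint divisors
\[
  A=f^{-1}(0)_{\mathrm{red}},\qquad B=f^{-1}(\infty)_{\mathrm{red}}
\]
have simple normal crossings.  Put $D=A+B$ and $Y^\circ=Y\setminus D$.
With $s$ an indeterminate, set
\[
  M=\HH^d\Bigl(Y^\circ,\ \Omega^\bullet[s],\ d+s\,\frac{df}{f}\Bigr).
\]
Let $t\,d/dt$ act on $M$ as $s$, and let $t^{-1}$ act by
$m(s)\mapsto f\,m(s+1)$.  Then $M$ is a module over
$\mathcal D=\C[t^{\pm1}]\langle t\,d/dt\rangle$.  This is the usual
presentation of the Gauss--Manin system, that is, the direct image in
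degree zero of $\cO_{Y^\circ}$ under the projective map
$t\colon Y^\circ\to\C^*$.  It is regular holonomic, and it is semisimple
by the decomposition theorem \cite[6.2.5]{BBD}.  Where $t$ is smooth, it
is the Gauss--Manin connection on the cohomology $H^{d-1}(Y_t)$ of the
fibres.

The form $\omega$ defines an element of $M$.  Indeed, a divisor over
$X_\C$ along which $\omega$ has a pole has log discrepancy zero for
$(X_\C,\partial)$, and so is toric.  Since
$0\in\operatorname{int}\Delta$, the function $f$ has a pole along every
toric divisor.  Hence $\omega$ is regular on $Y^\circ$.

Near a fixed point $y_0$ of $X_\C$ there are analytic coordinates in
which $t=y_1^{b_1}\cdots y_d^{b_d}$, with all $b_i>0$.  Let $\gamma$ be
a small torus $\{|y_i|=\epsilon\}$, oriented so that
$\int_\gamma\omega=(2\pi i)^d$.  It generates $H_d(T(\C))$.  It is
fibred by $t$ over a small circle, and we denote the fibre by
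$\delta\subset Y_t$.  For $m\in M$ and $h\in\Z$, the specialization
$f^hm(h)$ is a class in $H^d(Y^\circ,\C)$.  Define
\[
  \gamma_h(m)=\frac1{(2\pi i)^d}\int_\gamma f^hm(h),\qquad
  I(m)=\sum_{h\in\Z}\gamma_h(m)\,t^h .
\]
On the affine variety $T_\C\setminus Z$ the class $m$ is represented by
an algebraic form $w(s)\omega$.  For $h\ll0$ the form $f^hw(h)\omega$ is
holomorphic at $y_0$, so $\gamma_h(m)=0$.  Thus
$I\colon M\to\C((t))$ is well defined.  It is $\mathcal D$-linear, and
$I(\omega)=\pi_f$.  Integrating first over the fibres of $\gamma$ shows
that $I$ is, up to a constant, the period map along $\delta$.

The next lemma uses an argument familiar from mirror symmetry: a
degeneration with a single Jordan block of maximal size singles out one
irreducible summand of the monodromy.

\begin{lemma}\label{lem:simple}
We have $I(M)=\mathcal D\pi_f$.  Thus for each $m\in M$ there are
polynomials $r_i\in\C[s]$, almost all zero, such that
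$\gamma_h(m)=\sum_ir_i(h)\,a_{h+i}$ for all $h$.
\end{lemma}

\begin{proof}
Since $\pi_f\neq0$, it suffices to show that $I(M)$ is simple.  It is
semisimple and has no $\C[t]$-torsion, so it is enough to show that its
generic monodromy representation is irreducible.  By regularity, this
representation is dual to the subrepresentation of $H_{d-1}(Y_t,\C)$
generated by $\delta$.  We regard $\delta$ as an element of
$V=H^{d-1}(Y_t,\C)$ by Poincar\'e duality.

We use the standard description of the degeneration at $t=0$; see
\cite{Cl} and \cite[Ch.~11]{PS}.  Let $\Gamma$ be the dual complex of
$B$, so that $H^{d-1}(\Gamma,\C)=W_0H^{d-1}(B,\C)$, and let $L$ be the
image of this space in $V$.  Under the natural map $Y_t\to\Gamma$, the
cycle $\delta$ is the preimage of an interior point of the top simplex
which corresponds to $y_0$.  Hence $\delta\in L$.

Let $V_1\subset V$ be the generalized $1$-eigenspace of the local
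monodromy, and let $N$ be the logarithm of the monodromy on $V_1$.  By
the local invariant cycle theorem \cite[6.2.9]{BBD}, $H^{d-1}(B,\C)$
maps onto $\ker N$.  This map is a morphism of mixed Hodge structures,
and the weight filtration of $V_1$ is the monodromy filtration centred
at $d-1$.  Therefore
\[
  L=W_0\ker N=W_0V_1=N^{d-1}V_1 .
\]
So $L$ is the image of a polynomial in the local monodromy.  If we
decompose $V$ into irreducible representations of the global monodromy,
then $L$ is the sum of its intersections with the summands.

It remains to see that $\dim L\le1$, for then $\delta$ lies in a single
summand.  The space $W_0H^{d-1}(B,\C)$ embeds in
$\operatorname{Gr}_F^0H^{d-1}(B,\C)=H^{d-1}(B,\cO_B)$.  Since $Y$ is
rational and $d\ge2$, we have $H^{d-1}(Y,\cO_Y)=0$.  So
$H^{d-1}(B,\cO_B)$ embeds in $H^d(Y,\cO(-B))$, which is dual to
$H^0(Y,\Omega^d(B))$.  Viewed on $X_\C$, a section of $\Omega^d_Y(B)$
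has at most simple poles along $\partial$ and no other poles.  It is
therefore a multiple of $\omega$.
\end{proof}

We now obtain the formula for $c$.  It is a relative form of the twisted
period relations of Cho and Matsumoto \cite{CM}.

\begin{lemma}\label{lem:identity}
There are a non-zero polynomial $b\in K[s]$, integers $k,l\ge1$, and
elements $g_i\in J_k[s]$ for $|i|\le l$, such that for all large
integers $h$
\begin{equation}\label{eq:identity}
  b(h)\,c=\sum_{|i|\le l}a_{h+i}\,\bigl[f^{-h}g_i(h)\,\omega\bigr]
  \qquad\text{in }H^d(U_K,\partial).
\end{equation}
\end{lemma}

\begin{proof}
Consider the two complexes on $Y$
\begin{align*}
  \mathcal C_+&=\bigl(\Omega^\bullet(\log D)(-A)[s],\ d+s\,df/f\bigr),\\
  \mathcal C_-&=\bigl(\Omega^\bullet(\log D)(-B)[s],\ d-s\,df/f\bigr).
\end{align*}
Since $Y$ is projective, all their hypercohomology modules are finitely
generated over $\C[s]$.  Put $H_\pm=\HH^d(Y,\mathcal C_\pm)$.  The wedge
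product takes values in $\Omega^\bullet(\log D)(-D)[s]$ with the
untwisted differential.  It gives a $\C[s]$-bilinear pairing
\[
  \langle\ ,\ \rangle\colon H_+\times H_-\to
  H^{2d}_c(Y^\circ,\C)[s]=\C[s].
\]

Specialize $s$ to an integer $h\ge0$.  Multiplication by $f^h$ turns
$\mathcal C_+|_{s=h}$ into an untwisted complex of logarithmic forms,
which vanish to positive order along $A$ and are allowed poles of
non-negative order along $B$.  In local analytic coordinates such a
complex splits according to monomials, and the part belonging to a
non-constant monomial is acyclic.  So it computes $H^*(Y\setminus B,A)$.
In the same way, multiplication by $f^{-h}$ shows that
$\mathcal C_-|_{s=h}$ computes $H^*(Y\setminus A,B)$.  The pairing
becomes Poincar\'e--Lefschetz duality, which is perfect.

For large $h$ the modules $\HH^{d+1}(Y,\mathcal C_\pm)$ have no
$(s-h)$-torsion, and so
\[
  H_+/(s-h)H_+=H^d(Y\setminus B,A),\qquad
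  H_-/(s-h)H_-=H^d(Y\setminus A,B).
\]
Hence the pairing is perfect over $\C(s)$.  Choose $m_j\in H_+$ and
$n_j\in H_-$ which form bases over $\C(s)$ and satisfy
$\langle m_i,n_j\rangle=b(s)\delta_{ij}$, with $0\ne b\in\C[s]$.

Let $\xi\in H^d(Y\setminus A,B)$ be dual to the linear form
$(2\pi i)^{-d}\int_\gamma$.  Expanding $\xi$ in the specialized basis
gives, for large $h$,
\begin{equation}\label{eq:expansion}
  b(h)\,\xi=\sum_j\gamma_h(m_j)\,f^{-h}n_j(h),
\end{equation}
where $\gamma_h$ is applied to the restriction of $m_j$ to $Y^\circ$,
an element of $M$.

We restrict \eqref{eq:expansion} to the open set $U_\C\subset Y$, which
misses $A$ and meets $B$ in $\partial\cap U_\C$.  Up to a non-zero
constant, $\xi$ is the image of the Thom class of $\gamma$.  The same
Thom class generates $H^d_c(T(\C),\C)=H^d(X_\C,\partial)$.  So $\xi$
restricts to $\kappa c$, with a constant $\kappa\ne0$ which we absorb in
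$b$.  Since $U_\C$ is affine, the restriction of $n_j$ is represented by
a form $w_j(s)\omega$ with $w_j\in J_\C[s]$.  Substituting the
expressions for $\gamma_h(m_j)$ from Lemma~\ref{lem:simple}, we obtain
\eqref{eq:identity} with $b\in\C[s]$ and $g_i\in J_\C[s]$.

Finally, $H^d(U_\C,\partial)=H^d(U_K,\partial)\otimes_K\C$, and $c$, $f$
and the $a_h$ are defined over $K$.  Apply a $K$-linear map $\C\to K$
which is non-zero on the leading coefficient of $b$, and then clear
denominators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(i)]
Since $0\in\Delta$, we have $f^{-1}=f'/F\in R_1$.  So
$f^{-h}g_i(h)\in J_{h+k}$.  Applying $\lambda$ to \eqref{eq:identity}
gives, for large $h$,
\begin{equation}\label{eq:bound}
  \min_{|i|\le l}v(a_{h+i})\le v(b(h))+d\log_p(h+k)+C .
\end{equation}
Let $r\ge\max(1,\deg b)$.  If $\alpha$ is a root of $b$, then among any
$r+1$ consecutive integers at most one satisfies
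$v(h-\alpha)>\log_pr$.  Hence among any $r+1$ consecutive integers there
is one at which $v(b(h))$ is bounded by a constant depending only on
$b$.  Using \eqref{eq:bound} at such an integer in $[h+l,h+l+r]$ proves
(i) for large $h$.  The remaining values of $h$ are covered by enlarging
$C$.  The statement on the radius of convergence follows because all the
$a_h$ lie in $\fo$.
\end{proof}

\subsubsection*{3. Arbitrary coefficients}

Now let $f\in K[x_1^{\pm1},\dots,x_d^{\pm1}]$ be any non-zero Laurent
polynomial.  Let $\nu$ be the largest convex function on $\Delta$ with
$\nu(u)\le v(f_u)$ for all lattice points $u\in\Delta$; for $d=1$ its
graph is the Newton polygon.  Convexity gives
$v((f^h)_u)\ge h\,\nu(u/h)$.  The second main result says that this
bound is nearly attained everywhere.

\begin{theorem}\label{thm:general}
There is a constant $C$ such that, for every $h\ge2$ and every
$\xi\in\Delta$, some lattice point $u\in h\Delta$ satisfies
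$|u-h\xi|\le C\log h$ and
\[
  0\le v\bigl((f^h)_u\bigr)-h\,\nu(u/h)\le d\log_ph+C .
\]
\end{theorem}

\begin{proof}
We may assume that $h$ is large.  The point $\xi$ lies in one of the
finitely many maximal domains of linearity of $\nu$, say $\Delta_0$.
The quantity to be estimated is unchanged when $f$ and the $x_i$ are
multiplied by constants.  So after a finite extension of $K$ we may
assume that $\nu\ge0$, with equality exactly on $\Delta_0$.  Then
$f=\varphi+\varpi g$, where $g$ is integral and $\varphi$ has unit
vertices and Newton polytope $\Delta_0$.

Let $C_0$ be the constant of Theorem~\ref{thm:main} for $\varphi$, and
let $k$ be the least integer with $k\,v(\varpi)>d\log_p(2h)+C_0$.
Suppose that $\varpi^k$ divides all coefficients of $f^h$ within
distance $\rho$ of $h\xi$.  As $\nu\ge0$, it suffices to show that
$\rho=O(k)$.  With $m=h-k$ we have
\[
  f^h\equiv\varphi^mS\pmod{\varpi^k},\qquad
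  S=\sum_{r<k}\binom hr\varpi^rg^r\varphi^{k-r}.
\]
Since $S\equiv\varphi^k\pmod\varpi$, some coefficient of $S$ is a unit.
Multiplying $S$ by a monomial of degree $O(k)$, we obtain a polynomial
$S_1$ with exponents in $[0,n]^d$, where $n=O(k)$, and with a unit
coefficient $\varepsilon$ at some $x^a$.

Write $\theta^{[\beta]}=\prod_i\binom{\theta_i}{\beta_i}$.  The operator
\[
  \Theta=\prod_{i=1}^d\binom{\theta_i}{a_i}\binom{n-\theta_i}{n-a_i}
\]
is an integer combination of the $\theta^{[\beta]}$ with
$|\beta|\le dn$, and $\Theta S_1=\varepsilon x^a$.  For any rational
function $w$ we have
$\sum_\beta\theta^{[\beta]}(w)z^\beta=w(x_1(1+z_1),\dots,x_d(1+z_d))$.
This gives the Leibniz rule for the $\theta^{[\beta]}$.  With the
binomial series, it also shows that
$\varphi^{m+dn}\theta^{[\beta]}(\varphi^{-m})$ is an integral Laurent
polynomial supported in $dn\Delta_0$ whenever $|\beta|\le dn$.
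Therefore
\[
  \varepsilon x^a\varphi^{m+dn}
  =\varphi^{m+dn}\,\Theta\bigl(\varphi^{-m}\cdot\varphi^mS_1\bigr)
  =\sum_\beta w_\beta\,\theta^{[\beta]}(\varphi^mS_1),
\]
with integral $w_\beta$ supported in $dn\Delta_0$.

Each $\theta^{[\beta]}$ multiplies every monomial by an integer.  Hence
$\varpi^k$ divides all coefficients of $\varphi^{m+dn}$ within distance
$\rho-O(k)$ of $(m+dn)\xi$.  This point is at a bounded distance from a
lattice point of $(m+dn)\Delta_0$, and $m+dn\le2h$.  By
Theorem~\ref{thm:main}\,(ii) and the choice of $k$, we get $\rho=O(k)$.
\end{proof}

We end with a consequence for Laurent polynomials in characteristic $p$.
Let $\fo=W(\F_q)$, and let $f$ be a lift of a non-zero
$\bar f\in\F_q[x^{\pm1}]$ with the same support.  The Teichm\"uller lift
of $\bar f$ is the $p$-adically convergent series
$[\bar f]=\lim_sf(x^{1/q^s})^{q^s}$.  It depends only on $\bar f$, and
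its exponents lie in $\Delta\cap\Z[1/p]^d$.

\begin{corollary}
The support of $[\bar f]$ is dense in the Newton polytope of $\bar f$.
\end{corollary}

\begin{proof}
Suppose that $[\bar f]$ has no terms within distance $\epsilon$ of a
point $\xi\in\Delta$.  Let $h=q^s$ and $k=\lceil\sqrt h\,\rceil$.  Then
$[\bar f]^h=[\bar f](x^h)$ has no terms within distance $\epsilon h$ of
$h\xi$.  Since $f\equiv[\bar f]\pmod p$, the binomial theorem gives
$f^{h+k}\equiv[\bar f]^hS\pmod{p^k}$, with $S$ integral and supported in
$k\Delta$.  So $p^k$ divides all coefficients of $f^{h+k}$ within
distance $\epsilon h-O(k)$ of $(h+k)\xi$.  For large $s$ this
contradicts Theorem~\ref{thm:main}\,(ii).
\end{proof}

\begin{remark}
Theorem~\ref{thm:general} suggests that $\pi_f$ has $p$-adic radius of
convergence $p^{\nu(0)}$ for every $f$ with $0\in\Delta$, where
$|p|=p^{-1}$.  Theorem~\ref{thm:main}\,(i) proves this, after rescaling,
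when $\nu$ is affine on the smallest face of $\Delta$ containing the
origin.  We have not proved it in the remaining cases.  Our argument
also gives no explicit value for the constants $C$.
\end{remark}

\end{document}
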